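\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the near-optimal rate of periodic homogenization for convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cooperman's $O(\varepsilon\log(1/\varepsilon))$ rate of homogenization for periodic, coercive, convex Hamilton-Jacobi equations in every dimension. The cell problem determines the convex envelope of the cost function up to a bounded error, and Carath\'eodory's theorem turns this into a bounded loss on each time scale. The proof uses neither minimizing paths nor the Borsuk--Ulam theorem.
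\end{abstract}
\maketitle

\section{Introduction}
Fix a continuous Hamiltonian $H \colon \R^d \times \R^d \to \R$ such that $H(\cdot,p)$ is $\Z^d$-periodic for each $p$ and $\inf_x H(x,p) \to +\infty$ as $|p| \to \infty$. Given $u_0 \colon \R^d \to \R$ and $\varepsilon > 0$, write $u^\varepsilon$ for the viscosity solution of
\begin{equation}\label{eps-cauchy}
\begin{cases}
D_t u^\varepsilon + H(\frac{x}{\varepsilon}, D_x u^\varepsilon) = 0 \qquad &\text{in $\R_{>0} \times \R^d$},\\
u^\varepsilon(0,\cdot) = u_0 &\text{in $\R^d$}.
\end{cases}
\end{equation}
By the work of Lions--Papanicolaou--Varadhan~\cite{LPV}, for each $p \in \R^d$ there is exactly one number $\overline{H}(p)$ for which the cell problem
\begin{equation}\label{cell}
H(x, p + D_x v_p) = \overline{H}(p)
\end{equation}
admits a periodic viscosity solution $v_p$ (a corrector). Moreover, as $\varepsilon \to 0^+$, the functions $u^\varepsilon$ converge to the solution of
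\begin{equation}\label{macro-cauchy}
\begin{cases}
D_t \overline{u} + \overline{H}(D_x \overline{u}) = 0 \qquad &\text{in $\R_{>0} \times \R^d$},\\
\overline{u}(0,\cdot) = u_0 &\text{in $\R^d$}.
\end{cases}
\end{equation}

We give a new proof of the main theorem of~\cite{Cooperman}, under the same hypotheses.

\begin{thm}[Cooperman~\cite{Cooperman}]\label{main}
Suppose that $H$ is convex in $p$ and that $u_0$ is Lipschitz. Then
\[ |u^\varepsilon(t,x) - \overline{u}(t,x)| \leq C\varepsilon \log(C + t\varepsilon^{-1}) \]
for all $\varepsilon, t > 0$ and $x \in \R^d$, where $C > 0$ depends only on $H$ and $\Lip(u_0)$.
\end{thm}

The proof rests on one estimate (Lemma~\ref{one-step}): if we follow the effective equation until time $\frac{d}{d+1}t$ and the oscillatory equation from then until time $t$, we arrive within $C\varepsilon$ of $\overline{u}(t,\cdot)$. By the comparison principle, the error therefore grows by at most $C\varepsilon$ whenever time is multiplied by $1 + \frac1d$.

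\section{Prior work}
Without convexity, Capuzzo-Dolcetta--Ishii~\cite{CDI} obtained the rate $O(\varepsilon^{1/3})$. For convex $H$, Mitake--Tran--Yu~\cite{MTY} used correctors to show that $u^\varepsilon \geq \overline{u} - C\varepsilon$. They proved the matching upper bound in several cases, including that of concave $u_0$, which they treated by taking an infimum of solutions built from correctors. The upper bound for general data is the difficult part. Cooperman~\cite{Cooperman} derived Theorem~\ref{main} from Alexander's theorem on subadditive functions~\cite{Alexander}, whose proof divides a long geodesic into efficient increments and counts them.

Tran--Yu~\cite{TY} then removed the logarithm, and theirs is the simplest earlier proof of Theorem~\ref{main} that we know. They cut a minimizing path with Burago's lemma~\cite{Burago}, a consequence of the Borsuk--Ulam theorem, translate the pieces, and speed up part of the path to make time for reconnecting them. Later extensions, such as~\cite{MN,Park}, rely on the same lemma. Our argument does not recover their sharper bound. In exchange, it needs no topological theorem, no construction or estimate of paths, no modification of $H$ at large momenta, and no subadditive limit.

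Several ingredients are borrowed. We use correctors and infima of solutions as in~\cite{MTY}. Combining Carath\'eodory's theorem with an induction over scales goes back to Alexander~\cite{Alexander} and is also part of the proof in~\cite{Cooperman}. Armstrong--Cardaliaguet--Souganidis~\cite[Section 5]{ACS} used Carath\'eodory's theorem to pass from point-to-plane to point-to-point estimates in random media. Lemma~\ref{absorb} is the analogue for functions of Schneider's identity $X + d\conv(X) = (d+1)\conv(X)$ for compact $X \subseteq \R^d$, a special case of the Shapley--Folkman lemma (see~\cite{Schneider} and~\cite[Section 2]{FMMZ}). Our contribution is to observe that the cell problem supplies exactly the convex envelope that this identity requires, so that the two equations can be compared directly.

\section{Convex envelopes}
Let $g \colon \R^d \to \R$ be bounded below, and let $g^*(p) := \sup_q \{p \cdot q - g(q)\}$ be its Legendre transform. Then $g^{**}$ is the largest convex function below $g$, and Carath\'eodory's theorem gives
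\begin{equation}\label{caratheodory}
g^{**}(q) = \inf\Big\{ \sum_{i=0}^d \lambda_i g(q_i) \;\Big|\; \lambda_i \geq 0,\ \sum_{i=0}^d \lambda_i = 1,\ \sum_{i=0}^d \lambda_i q_i = q \Big\}.
\end{equation}
See~\cite[Theorem 12.2 and Corollary 17.1.5]{Rockafellar}. No closure is needed, since finite convex functions are continuous.

\begin{lem}\label{absorb}
For every $z \in \R^d$,
\[ \inf_{q \in \R^d} \Big\{ g(q) + d\, g^{**}\Big(\frac{z-q}{d}\Big) \Big\} = (d+1)\, g^{**}\Big(\frac{z}{d+1}\Big). \]
\end{lem}
\begin{proof}
The inequality $\geq$ holds because $g \geq g^{**}$ and $g^{**}$ is convex. For the other direction, let $\delta > 0$. Multiplying~\eqref{caratheodory} by $d+1$, we find points $q_0,\dots,q_d$ and weights $\mu_0,\dots,\mu_d \geq 0$ with
\[ \sum_{i=0}^d \mu_i = d+1, \qquad \sum_{i=0}^d \mu_i q_i = z, \qquad \sum_{i=0}^d \mu_i g(q_i) \leq (d+1)\, g^{**}\Big(\frac{z}{d+1}\Big) + \delta. \]
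One of the weights, say $\mu_0$, is at least $1$. The weights $\mu_0 - 1, \mu_1, \dots, \mu_d$ are then nonnegative and sum to $d$, and the corresponding combination of the $q_i$ is $z - q_0$. By~\eqref{caratheodory} again,
\[ d\, g^{**}\Big(\frac{z-q_0}{d}\Big) \leq \sum_{i=0}^d \mu_i g(q_i) - g(q_0). \]
Take $q = q_0$ and let $\delta \to 0$.
\end{proof}

\section{Homogenization via the cell problem}
Set $K := \Lip(u_0)$. Applying the rescaling $u \mapsto \varepsilon^{-1}u(\varepsilon t, \varepsilon x)$ to both $u^\varepsilon$ and $\overline{u}$ leaves $K$ unchanged, so it suffices to treat $\varepsilon = 1$. Let $S_t\varphi$ and $\overline{S}_t\varphi$ denote the solutions at time $t$ of~\eqref{eps-cauchy} and~\eqref{macro-cauchy} with Lipschitz initial data $\varphi$, and let $\|\cdot\|$ be the supremum norm on $\R^d$.

We use three textbook facts (see~\cite{BCD,Tran} for the general theory). The first two also hold for $\overline{S}_t$, since $\overline{H}$ is continuous, coercive and convex~\cite{LPV,Tran}.
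\begin{itemize}
\item[(a)] The operators $S_t$ form a semigroup, preserve order, and commute with adding constants. In particular, $\|S_t\varphi - S_t\psi\| \leq \|\varphi - \psi\|$. The solution is Lipschitz in $(t,x)$, with a constant depending only on $H$ and an upper bound for $\Lip(\varphi)$.
\item[(b)] If the functions $\varphi_i$ are uniformly Lipschitz and $\inf_i \varphi_i$ is finite, then $S_t(\inf_i \varphi_i) = \inf_i S_t\varphi_i$. (A finite minimum of Lipschitz solutions is a supersolution and satisfies the equation almost everywhere, so it is also a subsolution by convexity of $H$~\cite[Proposition II.5.1]{BCD}. The full infimum is a locally uniform limit of finite minima.)
\item[(c)] If $\varphi$ is convex and Lipschitz, then Hopf's formula~\cite{BE} holds: $\overline{S}_t\varphi(x) = \sup_p \{p \cdot x - \varphi^*(p) - t\overline{H}(p)\}$.
\end{itemize}

Define the cost $m(t,y,x) := S_t(K|\cdot - y|)(x)$. A $K$-Lipschitz function $\varphi$ is the infimum of the cones $\varphi(y) + K|\cdot - y|$, so (b) gives
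\begin{equation}\label{rep}
S_t\varphi(x) = \inf_{y \in \R^d} \{\varphi(y) + m(t,y,x)\} \qquad \text{whenever $\Lip(\varphi) \leq K$}.
\end{equation}
The same reasoning applies to $\overline{S}_t$, where (c) computes the evolution of each cone. This gives the Hopf--Lax formula in the form
\begin{equation}\label{hopf-lax}
\overline{S}_t u_0(x) = \inf_{y \in \R^d} \Big\{ u_0(y) + t\overline{L}\Big(\frac{x-y}{t}\Big) \Big\}, \qquad \text{where} \quad \overline{L}(q) := \max_{|p| \leq K} \{p \cdot q - \overline{H}(p)\}.
\end{equation}
Since $\overline{L}$ is $K$-Lipschitz, so is $\overline{S}_t u_0$.

Next, let $M := \max\{|H(x,p)| \mid x \in \R^d,\ |p| \leq K\}$ and suppose that $|p| \leq K$. Testing~\eqref{cell} at a maximum and a minimum of $v_p$ shows that $|\overline{H}(p)| \leq M$. Coercivity then bounds $\Lip(v_p)$, so by periodicity $\max v_p - \min v_p \leq A$ for some $A = A(H,K)$. Write $\ell_p(x) := p \cdot x$. Comparison with the exact solution $\ell_p + v_p - t\overline{H}(p)$ yields
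\begin{equation}\label{affine}
\|S_t\ell_p - \ell_p + t\overline{H}(p)\| \leq A \qquad \text{for all $t > 0$ and $|p| \leq K$}.
\end{equation}

\begin{lem}\label{one-step}
If $t > 0$ and $s = t/(d+1)$, then $\|S_s\overline{S}_{t-s}u_0 - \overline{S}_t u_0\| \leq (2d+1)A$.
\end{lem}
\begin{proof}
Fix $x \in \R^d$ and set $g(q) := m(s, x-q, x)$.

\textit{Step 1.} We identify the convex envelope of $g$. By (a), $g$ is $K$-Lipschitz, so $g^*(p) = +\infty$ for $|p| > K$. For $|p| \leq K$, taking $\varphi = \ell_p$ in~\eqref{rep} gives $S_s\ell_p(x) = p \cdot x - g^*(p)$, so~\eqref{affine} says that
\[ |g^*(p) - s\overline{H}(p)| \leq A. \]
The case $p = 0$ shows that $g$ is bounded below. Taking the Legendre transform once more,
\begin{equation}\label{envelope}
|g^{**}(q) - s\overline{L}(q/s)| \leq A \qquad \text{for all $q \in \R^d$}.
\end{equation}

\textit{Step 2.} We apply Lemma~\ref{absorb}. Since $\overline{S}_{t-s}u_0$ is $K$-Lipschitz, \eqref{rep} and~\eqref{hopf-lax} give
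\[ S_s\overline{S}_{t-s}u_0(x) = \inf_y \Big\{ u_0(y) + \inf_q \Big[ g(q) + (t-s)\overline{L}\Big(\frac{x-y-q}{t-s}\Big) \Big] \Big\}. \]
As $(t-s)/s = d$, the second term in square brackets is within $dA$ of $d\,g^{**}(\frac{x-y-q}{d})$, by~\eqref{envelope}. By Lemma~\ref{absorb}, the inner infimum is therefore within $dA$ of $(d+1)\,g^{**}(\frac{x-y}{d+1})$. By~\eqref{envelope} again, this last quantity is within $(d+1)A$ of $t\overline{L}(\frac{x-y}{t})$. Comparing with~\eqref{hopf-lax} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E(t) := \|S_t u_0 - \overline{S}_t u_0\|$. For both equations, $u_0 - Mt$ is a subsolution and $u_0 + Mt$ is a supersolution, so $E(t) \leq 2Mt$. With $s = t/(d+1)$, fact (a) and Lemma~\ref{one-step} give
\[ E(t) \leq \|S_s S_{t-s}u_0 - S_s\overline{S}_{t-s}u_0\| + \|S_s\overline{S}_{t-s}u_0 - \overline{S}_t u_0\| \leq E\Big(\frac{d}{d+1}\,t\Big) + (2d+1)A. \]
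Since $\frac{d}{d+1} \leq e^{-1/(d+1)}$, iterating this inequality $\lceil (d+1)\log(1+t) \rceil$ times brings the time below $1$. Hence
\[ E(t) \leq 2M + (2d+1)A\,\lceil (d+1)\log(1+t) \rceil \leq C\log(C+t), \]
with $C = C(H,K)$. Undoing the rescaling turns this bound into $C\varepsilon\log(C + t\varepsilon^{-1})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alexander} K. S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. 25 (1997), 30--55.
\bibitem{ACS} S. N. Armstrong, P. Cardaliaguet and P. E. Souganidis, \emph{Error estimates and convergence rates for the stochastic homogenization of Hamilton-Jacobi equations}, J. Amer. Math. Soc. 27 (2014), 479--540.
\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, 1997.
\bibitem{BE} M. Bardi and L. C. Evans, \emph{On Hopf's formulas for solutions of Hamilton-Jacobi equations}, Nonlinear Anal. 8 (1984), 1373--1381.
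\bibitem{Burago} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.
\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton-Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.
\bibitem{Cooperman} W. Cooperman, \emph{A near-optimal rate of periodic homogenization for convex Hamilton-Jacobi equations}, arXiv:2110.09430.
\bibitem{FMMZ} M. Fradelizi, M. Madiman, A. Marsiglietti and A. Zvavitch, \emph{The convexification effect of Minkowski summation}, arXiv:1704.05486.
\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton-Jacobi equations}, unpublished manuscript, 1987.
\bibitem{MN} H. Mitake and P. Ni, \emph{Quantitative homogenization of convex Hamilton-Jacobi equations with Neumann type boundary conditions}, arXiv:2501.12013.
\bibitem{MTY} H. Mitake, H. V. Tran and Y. Yu, \emph{Rate of convergence in periodic homogenization of Hamilton-Jacobi equations: the convex setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.
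\bibitem{Park} S. Park, \emph{Optimal convergence rate for periodic homogenization of rearrangement-invariant convex Hamilton--Jacobi equations in infinite dimensions}, arXiv:2608.11449.
\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Schneider} R. Schneider, \emph{A measure of convexity for compact sets}, Pacific J. Math. 58 (1975), 617--625.
\bibitem{Tran} H. V. Tran, \emph{Hamilton-Jacobi Equations: Theory and Applications}, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.
\bibitem{TY} H. V. Tran and Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton-Jacobi equations}, arXiv:2112.06896.
\end{thebibliography}
\end{document}
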